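\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[An ergodic thermostat]{Ergodicity of a Saturated Signum Thermostat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=\frac12p^2+V(q)$, where $V$ is a periodic or confining $C^2$
potential with finitely many critical points. An explicit,
time-reversible, deterministic thermostat with one auxiliary variable
is shown to be ergodic for the canonical measure. It is Sprott's signum
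thermostat with a friction force that saturates. Its return map is
hyperbolic and Bernoulli. The result covers the harmonic and quartic
oscillators, the double well and the pendulum, for which the ergodicity
of such thermostats has rested on numerical evidence. Attached to the
Nos\'e--Hoover thermostat, the same device gives ergodic canonical
dynamics for hard-ball gases.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of a deterministic thermostat is to produce canonical
averages from a single orbit. Given a Hamiltonian $H=\frac12p^2+V(q)$
and a temperature $T>0$, one modifies Newton's equations in the hope
that
\begin{equation}\label{eq:average}
 \lim_{t\to\infty}\frac1t\int_0^t A(q(t'),p(t'))\,dt'
 =\frac{\int A\,e^{-H/T}\,dq\,dp}{\int e^{-H/T}\,dq\,dp}
\end{equation}
for each integrable observable $A$ and almost every initial condition.
A standard family of modifications with one extra variable $\zeta$ is
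\begin{equation}\label{eq:general}
 \dot q=p,\qquad \dot p=-V'(q)-K'(\zeta)\,\psi(q,p),\qquad
 \dot\zeta=p\,\psi-T\,\partial_p\psi ;
\end{equation}
see \cite{KBB,Ra}. These equations preserve the density
$\exp(-(H+K(\zeta))/T)$, so \eqref{eq:average} holds if they are
ergodic. The choice $\psi=p$, $K=\zeta^2/2M$ is the thermostat of
Nos\'e and Hoover \cite{No,Ho}.

The rigorous results on the ergodicity of \eqref{eq:general} are
negative. Legoll, Luskin and Moeckel \cite{LLM1,LLM2} found KAM tori in
the weakly coupled Nos\'e--Hoover system. Butler \cite{Bu1} found them
at high temperature, for periodic potentials and a class of Nos\'e-like
thermostats, and later for several other weakly coupled thermostats
\cite{Bu2,Bu3}. The paper \cite{Bu1} closes by proposing the
construction of thermostats that do have the desired properties, at the
cost of some feature of Nos\'e's.

Many candidates have passed numerical tests, among them Nos\'e--Hoover
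chains \cite{MKT} and the oscillator of Hoover, Sprott and Hoover
\cite{HSH}. Hoover and Hoover \cite{HH1} posed the problem of finding
an ergodic thermostat with a single variable, particularly for the
quartic and double-well potentials, as the 2016 Snook Prize problem.
Tapias, Bravetti and Sanders \cite{TBS} answered it numerically with
their logistic thermostat. Sprott \cite{Sp} simplified this to the
\emph{signum thermostat}, in which $\psi=p$ and $K$ is a multiple of
$|\zeta|$. The lack of proofs is noted in \cite{HSH,HH2}, and we know
of no published proof that a system of the form \eqref{eq:general} is
ergodic, even for the harmonic oscillator.

\subsection{The saturated signum thermostat}

This paper gives such a proof for every potential with finitely many
critical points. We keep Sprott's switch and give up the linearity of
the friction. Let $\sat(u)=\max(-1,\min(1,u))$ and consider
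\begin{equation}\label{eq:main}
 \dot q=p,\qquad \dot p=-V'(q)-\sgn(\zeta)\,\psi,\qquad
 \dot\zeta=p\,\psi-T\,\partial_p\psi,\qquad
 \psi=b(q)\sat\frac{p}{a(q)} .
\end{equation}
The friction is viscous for $|p|<a$ and has magnitude $b$ for $|p|>a$.

The local maxima of $V$ divide the configuration space into intervals,
called \emph{wells}. On the well with minimum point $q_0$, put
\begin{equation}\label{eq:ab}
\begin{gathered}
 \varphi(q)=\sgn(q-q_0)\sqrt{1-e^{-2(V(q)-V(q_0))/T}},\\
 b=10\,\frac{V'}{\varphi},\qquad
 a^2=\mu T\prod_{q_*}|\varphi-\varphi(q_*)| .
\end{gathered}
\end{equation}
The product is over the finite endpoints $q_*$ of the well, of which
there are at most two, and $\mu>0$ is a parameter. The function $b\ge0$
is extended continuously to $q_0$. For the harmonic oscillator at $T=1$,
\[
 \psi=\frac{10\,|q|}{\sqrt{1-e^{-q^2}}}\;\sat\frac{p}{\sqrt\mu}.
\]

\begin{theorem}\label{thm:main}
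Let $T>0$. Let $V$ be a $C^2$ function on $\R/2\pi\Z$ or on $\R$, with
finitely many critical points and with $\int e^{-V/T}dq<\infty$. There
is $\mu_0>0$ such that the following hold for $0<\mu<\mu_0$.
\begin{enumerate}
\item Equations \eqref{eq:main}--\eqref{eq:ab} define a flow almost
everywhere, which preserves the finite measure
$e^{-(H+|\zeta|)/T}\,dq\,dp\,d\zeta$.
\item The flow is ergodic and has positive entropy. In particular,
\eqref{eq:average} holds for every integrable $A$ and Lebesgue-almost
every initial condition.
\item The return map to $\{\zeta=0,\ |p|<a(q)\}$ has non-zero Lyapunov
exponents and is Bernoulli.
\end{enumerate}
For potentials on $\R$ with a single well, $\mu_0$ is independent of
$V$ and $T$.
\end{theorem}

The mechanism is as follows. The particle moves in \emph{strokes}: it
is heated, flies some distance, and is cooled until it is nearly at
rest. The function $b$ is chosen so that, in the coordinate $\int b\,dq$,
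each well becomes a piece of one fixed convex potential and each
barrier becomes a corner. As $\mu\to0$ the map from one stroke to the
next can be computed exactly, and it has an invariant cone field. The
corners make this map discontinuous but respect the cones. The cones
persist for $\mu>0$, uniformly over very short and very long strokes.
The remaining steps adapt Wojtkowski's cone method \cite{Wo}, Hopf's
argument, and the tail bound of Sinai and Chernov \cite{SC,LW}.

\subsection{Many degrees of freedom}

Consider a geodesic flow or a billiard on a compact $n$-dimensional
configuration space. Apply the Nos\'e--Hoover friction to it, and apply
\eqref{eq:main} to the friction coefficient $\xi$, as in a chain
\cite{MKT}:
\begin{equation}\label{eq:chain}
 \dot q=p,\quad \frac{Dp}{dt}=-\xi p,\quad
 \dot\xi=|p|^2-nT-\sgn(\zeta)\,\psi,\quad
 \dot\zeta=\xi\psi-T\,\partial_\xi\psi .
\end{equation}
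Here $\psi=\psi(-\ln|p|,\xi)$ is the function
\eqref{eq:main}--\eqref{eq:ab} of the single well
$V(x)=\frac12e^{-2x}+nTx$, and collisions are elastic.

\begin{theorem}\label{thm:chain}
Assume that the unit-speed flow is weakly mixing for Liouville measure.
Then, for all $T>0$ and all $\mu>0$ below an absolute constant,
\eqref{eq:chain} is ergodic for the density
$\exp(-(\frac12|p|^2+\frac12\xi^2+|\zeta|)/T)$.
\end{theorem}

The hypothesis holds for any number $\ge2$ of hard balls on a flat
torus of dimension $\ge2$, after the usual reduction of the centre of
mass, when the configuration space has connected interior
\cite{Si,CH,OW}.

\section{Terminology and Notation}

Subscripts $y,u,f$ denote partial derivatives, and $\delta$ denotes a
first variation. The positive constants $c,C$, and those in $O(\cdot)$,
may depend on $V$ and $T$. Through Section~\ref{sec:hyp} they depend
neither on the orbit nor on $\mu$, which is always assumed small.

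We use the following form of Pesin theory. Parts (a), (b) and the
K-property in (c) are due to Katok and Strelcyn \cite[Parts I and
II]{KS}. The Bernoulli property is from \cite{CH,OW}.

\begin{theorem}\label{thm:KS}
Let $X$ be a finite disjoint union of compact rectangles, and let $\nu$
be a measure on $X$ with a smooth positive density. Let
$\cS,\cS'\supset\partial X$ be closed, and let
$F:X\setminus\cS\to X\setminus\cS'$ be a $\nu$-preserving $C^2$
diffeomorphism. Suppose that
\begin{equation}\label{eq:KS}
 \nu\{\dist(\cdot,\cS)<\eta\}\le C\eta^{c},\qquad
 \|DF\|+\|D^2F\|\le C\dist(\cdot,\cS)^{-C},
\end{equation}
that the same holds for $(F^{-1},\cS')$, and that the Lyapunov
exponents are almost everywhere non-zero. Then:
\begin{enumerate}
\item[(a)] Almost every point lies on a $C^1$ local stable leaf, which
is contracted exponentially by $F^n$, as are its tangent vectors.
Likewise it lies on a local unstable leaf for $F^{-n}$. The leaves vary
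continuously in the $C^1$ topology on compact sets, called blocks,
whose union has full measure.
\item[(b)] A null set meets almost every leaf in a set of zero length.
If the stable leaves through a positive-measure subset of a block cross
a $C^1$ curve transversally, the crossing points form a set of positive
length.
\item[(c)] If every power of $F$ is ergodic, then $F$ is Bernoulli.
\end{enumerate}
\end{theorem}

\section{The Rescaled Thermostat}

Passing to $p/\sqrt T$, $\zeta/T$, $V/T$ and $\sqrt T\,t$ makes $T=1$.
A periodic potential is lifted to $\R$, and phase spaces are then
understood modulo the period. Put $\eps=1/10$ and define $y$ by
$dy=b\,dq$.

On a well, $\varphi\varphi'=(1-\varphi^2)V'$, so
$\varphi=\tanh\eps(y-y_0)$. Hence $q\mapsto y$ is a homeomorphism of
$\R$, and on each well $U(y)=V(q)$ satisfies
\begin{equation}\label{eq:U}
 U=U(y_0)+\ln\cosh\eps(y-y_0),\qquad f:=U_y=\eps\varphi,\qquad
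 k:=f_y=\eps^2-f^2 .
\end{equation}
The local maxima of $V$ become \emph{corners} of $U$, at which $f$
jumps from a positive to a negative value. Set
\[
 m=a^2,\qquad W=U+\tfrac12m,\qquad g=W_y,\qquad E=H+|\zeta| .
\]
On a well, $m$ is $\mu$ times a polynomial in $f$, and it vanishes at
the corners. So $W$ is continuous, and
\begin{equation}\label{eq:small}
 |f|\le\eps,\qquad |k_y|\le2\eps k,\qquad m=O(\mu),\qquad
 m_y,\ m_{yy},\ g-f=O(\mu k).
\end{equation}
For a single well on $\R$ we have $m=\mu$, and these data do not depend
on $V$, up to translations. This will give the last sentence of
Theorem~\ref{thm:main}.

After division by $b$, the vector field \eqref{eq:main} becomes
\begin{equation}\label{eq:model}
 \dot y=p,\quad \dot p=-f-\sgn(\zeta)\psi_0,\quad
 \dot\zeta=p\psi_0-\partial_p\psi_0,\qquad \psi_0=\sat(p/a).
\end{equation}
It is reversed by $(y,p,\zeta)\mapsto(y,-p,-\zeta)$. The reflection
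$(y,p)\mapsto(-y,-p)$ gives a system of the same type, so it is enough
to do computations for motion to the right.

In the \emph{layer} $|p|<a$, put $p=au$ and multiply the vector field
by $a$. Then $H=U+\frac12mu^2$ and
\begin{equation}\label{eq:layer}
 \dot y=mu,\qquad \dot u=-\sgn(\zeta)\,u-f-\tfrac12m_yu^2,\qquad
 \dot\zeta=mu^2-1,\qquad \dot E=-\sgn\zeta .
\end{equation}
We speak of \emph{heating} when $\zeta<0$ and \emph{cooling} when
$\zeta>0$. Each of the two fields extends smoothly to the closed well
and to $\mu=0$, and leaves the ends of the well invariant. Along
$u=\pm1$ the heating field points out of the layer, with speed
$1\mp g$, and the cooling field points into it.

Outside the layer the orbit is in \emph{flight}. If $p>a$, then $E$ and
$y-\zeta$ are constant, and
\begin{equation}\label{eq:flight}
 \tfrac12(p^2-m)=E-W(y)-|\zeta| .
\end{equation}
Since $|g|<1$, this quantity increases while $\zeta<0$ and decreases
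while $\zeta>0$. So a flight leaves the layer with $\zeta<0$ and
re-enters it with $\zeta>0$. It may pass over corners on the way.

\section{The Return Map}

Let $\cP=\{\zeta=0,\ |u|<1\}$, with coordinates $z=(y,u)$. It has one
component for each well. Write $R(y,u)=(y,-u)$. Every orbit that starts
on $\cP$ begins by heating.

\begin{lemma}\label{lem:heat}
Suppose that the heating orbit of $(y,u)$ leaves the layer at the point
$(x,\pm1)$ at time $\tau$, with $E=H(y,u)+\tau$. Then $(y,\tau)$ are
local coordinates on $\cP$, and
\begin{align}
 \delta u&=kr\,\delta y\mp\beta\,\delta\tau,\label{eq:du}\\
 \delta x&=\lambda\,\delta y+\alpha\,\delta\tau,\label{eq:dx}\\
 \delta E&=(f+O(\mu k))\,\delta y+(1+O(\mu))\,\delta\tau.\label{eq:dE}
\end{align}
Here $f$ and $k$ are evaluated at $y$, and
\begin{gather*}
 r=1-e^{-\tau}+O(\mu),\qquad \beta=(1\mp g(x))\,e^{-\tau+O(\mu\tau)},\\
 \ln\lambda=O\Bigl(\mu\int_0^\tau k\,dt\Bigr),\qquad
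 \alpha=O(\mu\min(1,\lambda)).
\end{gather*}
\end{lemma}

\begin{proof}
The variational equations of the heating field are
\[
 \dot\xi=m_yu\,\xi+m\,\eta,\qquad
 \dot\eta=-(k+\tfrac12m_{yy}u^2)\,\xi+(1-m_yu)\,\eta .
\]
Substitute $\eta=kr\xi$. By \eqref{eq:small},
$\dot r=r-1+O(\mu)(1+r^2)$. This equation is stable in backward time,
and its solution with $r(\tau)=0$ is $r(t)=1-e^{t-\tau}+O(\mu)$ on
$[0,\tau]$. Along it $\dot\xi/\xi=O(\mu k)$. We obtain a solution $J_1$
that goes from $(1,kr(0))$ to $(\lambda,0)$.

The ratio $Q=\xi/\eta$ satisfies
$\dot Q=m-(1+O(\mu))Q+O(Q^2)$. If $Q(0)=0$, then $Q=O(\mu)$ and
$\dot\eta/\eta=1+O(\mu)$ as long as the orbit is in the layer. We
obtain a solution $J_2$ that goes from $(0,e^{-\tau+O(\mu\tau)})$ to
$(O(\mu),1)$.

At the exit, $\eta(\tau)=\mp(1\mp g(x))\delta\tau$ and
$\delta x=\xi(\tau)\pm m(x)\delta\tau$. So the general variation is
$\delta y\,J_1\mp(1\mp g(x))\delta\tau\,J_2$. This gives \eqref{eq:du}
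and \eqref{eq:dx}, with $\alpha=O(\mu)$. The variation along the orbit
itself has $\delta y=mu$, $\delta\tau=-1$ and $\delta x=0$. Hence
$\alpha=\lambda mu=O(\mu\lambda)$ as well. Finally
$\delta E=(f+\frac12m_yu^2)\delta y+mu\,\delta u+\delta\tau$, which
gives \eqref{eq:dE}.
\end{proof}

\begin{lemma}\label{lem:Gamma}
Over each well, the points whose heating orbit never leaves the layer
form a graph $\Gamma=\{u=h(y)\}$. The difference quotients of $h$ with
respect to $f$ lie in $[\frac12,2]$. Points above $\Gamma$ exit at
$u=1$, points below it exit at $u=-1$, and
$|u-h(y)|\le Ce^{-\tau/2}$.
\end{lemma}

\begin{proof}
Fix $y$. The set of $u$ that exit at $+1$ is open and contains all $u$
near $1$. By \eqref{eq:du}, $\tau$ is decreasing on it. A limit of
orbits that exit in bounded time also exits. So this set is an interval
$(h^+,1)$, and $\tau\to\infty$ as $u\to h^+$. Likewise the points that
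exit at $-1$ form an interval $(-1,h^-)$.

If $h^-<h^+$, the estimate for $J_2$ would stretch the $u$-extent of
$[h^-,h^+]$ at least by $e^{t/2}$ inside $|u|<1$, which is impossible.
So $h^-=h^+=h$, and
$|u-h|=\int_\tau^\infty\beta\,d\tau\le Ce^{-\tau/2}$. The level curves
of $\tau$ have $du/df=r$, and converge to $\Gamma$ as $\tau\to\infty$.
\end{proof}

Let $z=(y,u)$ lie above $\Gamma$. It leaves the layer at $x$ with
$|\zeta|=d$, where $d=E-W(x)=(1+O(\mu))\tau$. By \eqref{eq:flight}, the
ensuing flight ends at the point $x'$ given by
\begin{equation}\label{eq:xx}
 x'+W(x')=2E+x-W(x),
\end{equation}
with $\zeta=d':=E-W(x')$. Let $\Sigma$ be the set of $z$, on either
side of $\Gamma$, whose flight ends at a corner. For $z\notin\Sigma$
the orbit then cools for a time $\tau'=(1+O(\mu))d'$ and returns to
$\cP$ at a point $F(z)=(y',u')$. This piece of orbit is a
\emph{stroke}, and $S(z)=y'-y$ is its displacement.

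Reversibility gives $F^{-1}=RFR$ and $S(RFz)=-S(z)$. It also shows that
Lemma~\ref{lem:heat} applies to the primed variables, at the point
$RFz$. The map $F$ is a smooth diffeomorphism of
$\cP\setminus(\Gamma\cup\Sigma)$ onto
$\cP\setminus R(\Gamma\cup\Sigma)$. Its formulas extend smoothly to the
finite ends of the wells, and to $\Sigma$ from either side. The
estimates of Section~\ref{sec:hyp} include these extensions.

Since $x'-x=d+d'$ and $d-d'=W(x')-W(x)$, we have
$d'\le(\frac{11}9+O(\mu))d$. So $\tau'\le2\tau$, and the stroke stays
within $\frac94\tau$ of $y$. At every point $\tilde y$ of the stroke,
\begin{equation}\label{eq:vary}
 k(\tilde y)+|f(\tilde y)-f(y)|\le Ck(y)e^{\tau/2}.
\end{equation}
Within one well this follows from $|k_y|\le2\eps k$. If the stroke
reaches a corner, the same inequality gives $k(y)e^{\tau/2}\ge c$,
while the left side of \eqref{eq:vary} is bounded.

\begin{lemma}\label{lem:susp}
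The map $F$ preserves the finite measure
\[
 \nu=\rho\,dy\,du,\qquad \rho=e^{-H}(1-mu^2).
\]
Up to a null set, \eqref{eq:main} with the measure
$e^{-E}dq\,dp\,d\zeta$ is a special flow over $(F,\nu)$ with a positive
integrable roof function.
\end{lemma}

\begin{proof}
The product of $e^{-E}$ and the field \eqref{eq:model} is divergence
free where it is smooth. Its normal component is continuous across
$\zeta=0$, across $|p|=a$, and over the corners. Its flux through $\cP$
is $\nu$. Hence $F$ preserves $\nu$, and on the union of the strokes
$e^{-E}dy\,dp\,d\zeta$ is the product of $\nu$ and the time of
\eqref{eq:model}.

A point of the layer with $\zeta<0$ reaches $\cP$ in backward time, and
one with $\zeta>0$ does so in forward time. A point outside the layer
lies on a flight. So the strokes cover everything except countably many
surfaces.

Returning to \eqref{eq:main} divides both the measure and the time
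element by $b$, which vanishes only at critical points of $V$. We
discard the null set of orbits that meet a line $\{b=0,\ p=0\}$; the
others cross $\{b=0\}$ transversally. Thus
$e^{-E}dq\,dp\,d\zeta=d\nu\,dt$. This measure is finite, so the
duration of a stroke is integrable. By Poincar\'e recurrence the
durations have infinite sum along almost every orbit, in both
directions of time.
\end{proof}

Define $\vartheta$ by $f=\eps\sin\vartheta$, so that
$d\vartheta=\sqrt k\,dy$. In the coordinates $(\vartheta,u)$ each
component of $\cP$ is a bounded rectangle. On a well $e^{-U}$ is a
constant multiple of $\sqrt k$, so $\nu$ has a smooth positive density
on the closed rectangle.

\begin{lemma}\label{lem:sing}
In these coordinates $F$ satisfies \eqref{eq:KS} with
$\cS=\partial\cP\cup\Gamma\cup\Sigma$, and $F^{-1}$ satisfies it with
$\cS'=R\cS$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:heat}, the right side of \eqref{eq:xx} has variation
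$O(1+\lambda)\delta y+(2+O(\mu))\delta\tau$. For fixed $y$ it increases
with $\tau$ from $y+W(y)$ to $\infty$. So each corner to the right of a
well contributes to $\Sigma$ one smooth graph over that well. By
\eqref{eq:du} its slope is $du/dy=O(k+e^{-\tau/2})$. This is $O(k)$,
since the stroke reaches a corner.

Thus $\Gamma$ and the curves of $\Sigma$ are uniformly Lipschitz graphs
in $\vartheta$. On the curve of the $j$-th corner $\tau\ge c(j-1)$, so
that curve lies within $Ce^{-cj}$ of $\Gamma$. Hence $\cS$ is closed,
and its $\eta$-neighbourhood has measure $O(\eta|\ln\eta|)$ as
$\eta\to0$.

The exit from the layer and the return to $\zeta=0$ are uniformly
transversal, and $1+g\ge\frac12$ in \eqref{eq:xx}. Gronwall's
inequality and $\tau'\le2\tau$ bound the first two derivatives of $F$
by $Ce^{C\tau}$ in the coordinates $(y,u)$, hence by
$Ce^{C\tau}k^{-C}$ in $(\vartheta,u)$. Finally
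$e^\tau\le C|u-h|^{-2}$, and
$\sqrt k=\eps\cos\vartheta\ge c\dist(\cdot,\partial\cP)$. The statement
for $F^{-1}$ follows by reversibility.
\end{proof}

\section{Hyperbolicity}\label{sec:hyp}

\subsection{The level curves of the displacement}

Let $s=-S_y/S_u$ be the slope of the level curves of $S$. We compare it
with
\[
 s_*(y,u)=2u(1-|u|)\,\frac{g\,g_y}{1-g^2}.
\]
This function is continuous on each component of $\cP$, is odd in $u$,
and satisfies $|s_*|\le k/10$. The following estimate is the heart of
the proof.

\begin{proposition}\label{prop:twist}
For all small $\mu$,
\[
 S_u\le-c,\qquad c\,k\,(1-|u|)^2\le s-s_*\le Ck .
\]
\end{proposition}

\begin{proof}
The statement is invariant under reflection, so consider strokes to the
right. By \eqref{eq:xx},
\begin{equation}\label{eq:dxx}
 2\,\delta E=(1+g(x'))\,\delta x'-(1-g(x))\,\delta x .
\end{equation}

\emph{Step 1: the twist.} Take $\delta y=0$ and $\delta\tau=1$. Then
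$\delta u=-\beta$, $\delta x=O(\mu)$ and $\delta E=1+O(\mu)$. So
$\delta x'\ge1$ by \eqref{eq:dxx}. Eliminate $\delta\tau'$ from the
primed versions of \eqref{eq:dx} and \eqref{eq:dE}, using both bounds
on $\alpha'$. The result is
\[
 \delta x'=\lambda'(1+O(\mu))\,\delta y'+O(\mu).
\]
Hence $\delta y'\ge c/\lambda'$, and
$-S_u\ge c/(\beta\lambda')\ge c\,e^{\tau+O(\mu\tau)}\ge c$.

\emph{Step 2: long strokes.} Take the variation with
$\delta y=\delta y'=1$, so that $\delta u=s$. Let
$\Theta=k(y)e^{2\tau/3}$. By \eqref{eq:vary} and Lemma~\ref{lem:heat},
$\lambda$ and $\lambda'$ equal $1+O(\Theta)$, while $f(y')$, $g(x)$ and
$g(x')$ equal $f(y)+O(\Theta)$. The two versions of \eqref{eq:dE} read
\[
 \delta E-f(y)=(1+O(\mu))\,\delta\tau+O(\Theta)
 =(1+O(\mu))\,\delta\tau'+O(\Theta).
\]
On the other hand, \eqref{eq:dxx} and \eqref{eq:dx} give
\[
 \delta E-f(y)=O(\mu)(|\delta\tau|+|\delta\tau'|)+O(\Theta).
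\]
So $\delta\tau=O(\Theta)$, and \eqref{eq:du} yields
$s/k=1+O(\mu)+O(e^{-\tau/4})$. Thus there is $\tau_0$, independent of
$\mu$, such that $k/2\le s\le2k$ when $\tau\ge\tau_0$. This proves the
proposition for these strokes.

\emph{Step 3: the limit $\mu=0$.} Now $y$ is constant in the layer, and
the stroke is given by
\[
 u-f=(1-f)e^{-\tau},\qquad y'+U(y')=y+U(y)+2\tau .
\]
Here $f$ and $k$ are evaluated at $y$. With $\Delta=f(y')-f(y)$,
differentiation gives
\begin{equation}\label{eq:s0}
 s=k(1-e^{-\tau})-\tfrac12(u-f)\Delta .
\end{equation}
To bound $\Delta$, regard the force as a function of the increasing
variable $y+U(y)$. Within a well its derivative is
$G(f)=(\eps^2-f^2)/(1+f)$, and $G'\le2\eps/(1-\eps)<\frac14$. At a
corner it jumps down. Gronwall's inequality therefore gives
\[
 \Delta\le\frac{4k}{1+f}\,(e^{\tau/2}-1).
\]
Put $w=e^{-\tau/2}$ and $\gamma=(1-f)/(1+f)$. Then
\[
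 \frac sk\ge1-w^2-2\gamma w(1-w)=(1-\gamma)(1-w^2)+\gamma(1-w)^2 .
\]
We have $1-w^2=(1-u)/(1-f)$ and $1-w\ge\frac12(1-w^2)$. Hence
\[
 (1-f^2)\,\frac{s-s_*}{k}\ge
 2f\,\bigl[\,1-u-u(1-|u|)\,\bigr]+\tfrac14(1-u)^2 .
\]
The bracket lies between $0$ and $(1-u)^2$, and $|f|\le\frac1{10}$. So
\begin{equation}\label{eq:margin}
 s-s_*\ge\tfrac1{20}\,k\,(1-u)^2\qquad\text{when }\mu=0 .
\end{equation}

\emph{Step 4: strokes with $\tau\le\tau_0$.} Up to the period, there
are finitely many choices of the initial and the final well. Fix one,
and use $f$ as the coordinate on the initial well. Let $\cK$ be the set
of $(f,u,\mu)$ whose stroke goes to the right, has $0\le\tau\le\tau_0$,
and begins and ends in the closures of these wells. Here $\mu$ ranges
over a small closed interval starting at $0$. If the two wells coincide
and are unbounded, we include the values $f=\pm\eps$ of their infinite
ends, which describe motion under a constant force. Then $\cK$ is
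compact.

The coefficients of \eqref{eq:layer}, the function $g$, and the
equation $f_y=\eps^2-f^2$ are polynomial in $(f,u,\mu)$, and all
crossings are transversal. So $S$ extends to a smooth function near
$\cK$. Since $S_y=kS_f$ and $S_u\le-c$, the function
\[
 D:=\frac{s-s_*}{k}=-\frac{S_f}{S_u}-2u(1-|u|)\frac{g\,g_f}{1-g^2}
\]
is continuous on $\cK$, and smooth near $u=1$. In particular $D\le C$.

Suppose that the wells differ. Then $D>0$ on $\cK\cap\{\mu=0\}$. For
$u<1$ this is \eqref{eq:margin}. For $u=1$ the stroke has length zero
and crosses a corner, so $\Delta<0$ and \eqref{eq:s0} applies. By
compactness, $D\ge c$ for all small $\mu$.

Suppose that the wells coincide. To first order in $1-u$,
\[
 \tau=\frac{1-u}{1-g},\quad d=(1-m)\tau,\quad
 d'=\frac{1-g}{1+g}\,d=(1-m)\tau',\quad
 S=m(\tau+\tau')+d+d' .
\]
So $S=2(1-u)/(1-g^2)+O((1-u)^2)$, with a smooth remainder, and
\[
 -\frac{S_f}{S_u}=2(1-u)\frac{g\,g_f}{1-g^2}+O((1-u)^2).
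\]
Therefore $D$ vanishes to second order at $u=1$, for every $\mu$. This
is the reason for the choice of $s_*$. It follows that $D/(1-u)^2$ is
continuous on $\cK$. It is at least $\frac1{20}$ at $\mu=0$, so it is
at least $\frac1{40}$ for all small $\mu$.
\end{proof}

\subsection{Invariant cones}

Call a non-zero tangent vector \emph{unstable} if, up to sign,
$\delta y\ge0$ and $\delta u\le s_*\delta y$. Vertical vectors are
unstable. Call a vector \emph{strictly unstable} if
\begin{equation}\label{eq:strict}
 -C\le\delta u/\delta y\le s_*-c\,k\,(1-|u|)^2 ,
\end{equation}
with the constants supplied by the next lemma. The images of such
vectors under $R$ are \emph{strictly stable}. The same words apply to
$C^1$ curves.

\begin{lemma}\label{lem:cone}
The derivative $DF$ maps unstable vectors to strictly unstable vectors.
If $(\delta y_n,\delta u_n)$ is the image under $DF^n$ of an unstable
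vector at $z$, then
\begin{equation}\label{eq:growth}
 |\delta y_n|\ge(1+n\,\kappa(z))\,|\delta y_0|,\qquad
 \kappa:=c\,\rho\,k\,(1-|u|)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $z_n=F^nz$. We have $y_{n+1}-y_n=S(z_n)=-S(Rz_{n+1})$.
Differentiating both expressions gives
\begin{align*}
 \delta y_{n+1}-\delta y_n
 &=|S_u(z_n)|\,\bigl(s(z_n)\,\delta y_n-\delta u_n\bigr)\\
 &=|S_u(Rz_{n+1})|\,\bigl(-s(Rz_{n+1})\,\delta y_{n+1}-\delta u_{n+1}\bigr).
\end{align*}
Let the vector at $z_n$ be unstable, with the sign as in the
definition. By Proposition~\ref{prop:twist}, the first line gives
$\delta y_{n+1}>\delta y_n\ge0$. The second then gives
\[
 -s(Rz_{n+1})-C\le\delta u_{n+1}/\delta y_{n+1}\le-s(Rz_{n+1}).
\]
Since $s_*$ is odd in $u$, the proposition turns this into
\eqref{eq:strict}.

Express $dy_n\wedge dy_{n+1}$ in the coordinates $z_n$ and in the
coordinates $z_{n+1}$. The invariance of $\nu$ then says that
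\[
 \frac{\rho(z_n)}{|S_u(z_n)|}=\frac{\rho(z_{n+1})}{|S_u(Rz_{n+1})|}=:w_n ,
\]
and $w_n\le C$. The quantities $v_n=w_n(\delta y_{n+1}-\delta y_n)$
satisfy
\[
 v_n-v_{n-1}=\rho(z_n)\bigl(s(z_n)+s(Rz_n)\bigr)\delta y_n\ge0,
 \qquad v_0\ge\rho\,(s-s_*)\,\delta y_0 .
\]
So every increment $\delta y_{n+1}-\delta y_n$ is at least $v_0/C$.
This proves \eqref{eq:growth}.
\end{proof}

\begin{lemma}\label{lem:exp}
The Lyapunov exponents of $F$ are almost everywhere non-zero, so
Theorem~\ref{thm:KS} applies. For almost every point, the local
unstable leaf is strictly unstable and the local stable leaf is
strictly stable.
\end{lemma}

\begin{proof}
The exponents exist by Lemma~\ref{lem:sing} and Oseledets' theorem, and
their sum is zero. By \eqref{eq:growth} with $n=1$, an unstable vector
satisfies
$|\delta y_n|\ge|\delta y_0|\prod_{i<n}(1+\kappa(F^iz))$. The Birkhoff
average of the positive function $\ln(1+\kappa)$ is positive almost
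everywhere. Almost every orbit returns infinitely often to a compact
subset of $\cP$, where $|\delta y|$ and $|\delta\vartheta|$ are
comparable. So the top exponent is positive.

If a vector is not unstable, then $\delta y\ne0$ and its image under
$R$ is unstable. Hence $|\delta y|$ does not decrease under backward
iteration. By recurrence, such a vector is not tangent to the unstable
leaf of a typical point, nor to its preimage. Lemma~\ref{lem:cone} now
shows that the leaf is strictly unstable. The stable case follows by
reversibility.
\end{proof}

\section{Ergodicity}

From now on $\mu$ is fixed, and distances are taken in the coordinates
$(y,u)$. The \emph{width} of an arc is the length of its projection to
the $y$-axis.

An \emph{unstable leaf} through $z$ is an arc through $z$ of the form
$F^n\gamma$, where $\gamma$ lies in the local unstable leaf of $F^{-n}z$
and $F^n$ is smooth along $\gamma$. Let $r^u(z)$ be the supremum of
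those $r$ for which such a leaf has width $r$ on each side of $z$.
Define stable leaves and $r^s(z)$ in the same way. The first lemma is
Hopf's argument.

\begin{lemma}\label{lem:hopf}
Let $\chi$ be the indicator of a set that is invariant under a power of
$F$. There is a set $Z$ of full measure with the following property. If
$z,z'\in Z$ and an unstable leaf through $z$ crosses a stable leaf
through $z'$, then $\chi(z)=\chi(z')$.
\end{lemma}

\begin{proof}
Approximate $\chi$ rapidly in $L^1$ by continuous functions on the
closed rectangles, and take upper limits of their forward and backward
Birkhoff averages. This gives functions $\chi^+$ and $\chi^-$, equal to
$\chi$ almost everywhere, which are constant on stable and on unstable
leaves respectively. By Theorem~\ref{thm:KS}(b), for almost every $z$
we have $\chi^+=\chi^-=\chi(z)$ at almost every point of the unstable
leaves through $z$.

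For almost every $z'$, each $F^jz'$ is a density point of the
intersection of a block with $F^j\{\chi^+=\chi(z')\}$. Choose $j$ so
that $F^j$ takes the crossing point into the local stable leaf of
$F^jz'$. The crossing is transversal by Lemma~\ref{lem:exp}. By
Theorem~\ref{thm:KS}(a) and (b), the unstable leaf through $z$ contains
a set of positive length on which $\chi^+=\chi(z')$.
\end{proof}

The corners cut the leaves. The next lemma says that short leaves are
rare, except near finitely many curves.

\begin{lemma}\label{lem:tail}
Let $N\subset\cP$ be compact. There is $c_1>0$ with the following
property. For every $\theta>0$ there is a finite union $\cC^u$ of
compact strictly unstable arcs such that, for all small $\eta$,
\[
 \nu\bigl\{z\in N:\ r^u(z)<\min(\eta,\ c_1\dist(z,\cC^u))\bigr\}
 \le\theta\eta .
\]
The same holds for $r^s$, with a finite union $\cC^s$ of compact
strictly stable arcs.
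\end{lemma}

\begin{proof}
By reversibility it suffices to treat $r^u$. Let $L$ be the union of
the vertical sides of the rectangles that lie over corners. Choose
$\Lambda>1$ with $1+\kappa\ge\Lambda$ on a neighbourhood of $N$. For
$z\in N$, let $j_i$ be the number of points among
$F^{-1}z,\dots,F^{-i}z$ that lie in $N$.

Take a typical $z\in N$ with $r^u(z)<\eta$. By recurrence, there is $n$
such that the local unstable leaf of $F^{-n}z$ has width greater than
$\eta\Lambda^{-j_n}$ on each side. Push this leaf forward $n$ times,
keeping at each step the smooth component that contains the orbit of
$z$. On one side of $z$ the resulting arc $\gamma$ has width at most
$r^u(z)$. Slopes are bounded, so for small $\eta$ Lemma~\ref{lem:cone}
gives
\begin{equation}\label{eq:width}
 \operatorname{width}(F^{-i}\gamma)\le\eta\,\Lambda^{-j_i},
 \qquad 0\le i\le n .
\end{equation}
By the choice of $n$, the far end of $\gamma$ was created by a cut on
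$\Gamma\cup\Sigma$. The cut was not on $\Gamma$: there $|S|\to\infty$,
and the next image would have infinite width. So it was on $\Sigma$,
and for some $i$ the arc $F^{-i}\gamma$ ends at a point $\ell\in L$.
For small $\eta$ we have $i\ge1$. If there are no corners, this is a
contradiction and the lemma is proved.

Otherwise fix a small $\sigma>0$. Let $\kappa_0>0$ be a lower bound for
$\kappa$ near $L\cap\{|u|\le1-\sigma\}$, and then fix a large integer
$M$. An unstable curve meets each curve of $\Gamma\cup\Sigma$ in
isolated points. Indeed, $\Gamma$ has slope at least $k/2>s_*$, and
$y'$ is constant along each curve of $\Sigma$ whereas $\delta y'\ne0$
for unstable vectors.

Since $L$ is unstable, the points of $L\cap\{|u|\le1-\sigma\}$ that
meet $\Gamma\cup\Sigma$ within $M$ steps form a closed countable set.
Remove a small neighbourhood of it. We are left with a finite union
$L'$ of closed segments near which $F,\dots,F^M$ are smooth, and
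$L\setminus L'$ has length at most $C\sigma$. Put
$\cC^u=F(L')\cup\dots\cup F^M(L')$.

If $\ell\in L'$ and $i\le M$, then $\gamma$ ends on $\cC^u$. So
$r^u(z)\ge c_1\dist(z,\cC^u)$, where $c_1$ depends only on the bound
for the slopes. In the remaining cases write $j=j_i$. By
\eqref{eq:width} and \eqref{eq:growth}, the point $F^{-i}z$ lies
\begin{itemize}
\item within $C\eta\Lambda^{-j}$ of $L\setminus L'$, or
\item within $C\eta\min(\Lambda^{-j},\,1/(\kappa_0M))$ of $L'$.
\end{itemize}
Let $B_j$ be the set of points that satisfy one of these conditions.
The point $z$ is the $(j+1)$-st visit to $N$ of the forward orbit of
$F^{-i}z$, counting time zero. For fixed $j$, the map to this visit is
piecewise an iterate of $F$, so it does not increase measure. Hence the
remaining points $z$ have measure at most
\[
 \sum_{j\ge0}\nu(B_j)\le C\eta\sum_{j\ge0}
 \Bigl(\sigma\Lambda^{-j}+\min\bigl(\Lambda^{-j},1/(\kappa_0M)\bigr)\Bigr)
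\]
for small $\eta$. This is less than $\theta\eta$ if $\sigma$ is chosen
small and then $M$ is chosen large.
\end{proof}

\begin{lemma}\label{lem:local}
The function $\chi$ of Lemma~\ref{lem:hopf} is almost everywhere
constant on each component of $\cP$.
\end{lemma}

\begin{proof}
It suffices to work in a small compact convex neighbourhood $N$ of a
point $z_0\in\cP$. Replace $u$ by $u-s_*(z_0)y$. In $N$, strictly
unstable curves then have slopes in $[-C,-c]$, and strictly stable
curves have slopes in $[c,C]$. So there is a constant $B$ with the
following property for small $\omega$. If two points are at most
$2\omega$ apart, then a strictly unstable arc through one crosses a
strictly stable arc through the other, provided each has width
$B\omega$ on both sides of its point.

Fix a horizontal or vertical vector $v$ and a box $N_0$ such that $N_0$
and $N_0+v$ are interior to $N$. We show that $\chi(z)=\chi(z+v)$ for
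almost every $z\in N_0$, which implies the lemma. Fix $\theta>0$ and
let $\cC=\cC^u\cup\cC^s$ be given by Lemma~\ref{lem:tail}. Put
$\omega=|v|/l$ and $\eta=K\omega$. Here $l$ is an integer that tends to
infinity, and $K$ is a large constant that depends only on $N$.

Choose $z\in N_0$ uniformly at random, and consider the points of the
lattice $z+\omega\Z^2$ within $\eta$ of the segment $[z,z+v]$. There
are $O(K^2/\eta)$ of them. By Lemma~\ref{lem:tail}, with probability
$1-O(K^2\theta)$ they all lie in $Z$ and satisfy
\[
 r^u\ge\min(\eta,c_1\dist(\cdot,\cC^u)),\qquad
 r^s\ge\min(\eta,c_1\dist(\cdot,\cC^s)).
\]
Assume that this happens. Call one of these points \emph{free} if its
distance from $\cC$ exceeds $B\omega/c_1$. If $K>B$, then
Lemma~\ref{lem:hopf} shows that $\chi$ agrees at adjacent free points.

For almost every $z$ the segment meets $\cC$ in finitely many points,
none of which is an endpoint of the segment or lies in the finite set
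$\cC^u\cap\cC^s$. Let $o$ be one of them, and suppose $o\in\cC^u$; the
other case is symmetric. Near $o$ the set $\cC$ lies in the double cone
with vertex $o$ and slopes in $[-C,-c]$. So there is $B'$, depending
only on $N$, such that for large $l$ the lattice points near $o$ in the
closed first and third quadrants at $o$ are free, unless they are
within $B'\omega$ of $o$. For large $l$, all lattice points of the
segment outside these gaps are free.

Let $z_-$ and $z_+$ be the lattice points of the segment that border
the gap at $o$, in the third and first quadrant respectively. Since
$o\notin\cC^s$, we have $r^s(z_-)\ge\eta$ for large $l$. The stable
leaf through $z_-$ has slope in $[c,C]$. Within a distance
$O(B'\omega)$ it reaches a point above and to the right of $z_+$. There
it passes within $2\omega$ of a lattice point $z'$ that is also above
and to the right of $z_+$. This point is free, and it is joined to
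$z_+$ by a path of free points. If $K$ is large enough, the leaf
crosses an unstable leaf through $z'$. Hence
$\chi(z_-)=\chi(z')=\chi(z_+)$.

So $\chi(z)=\chi(z+v)$ on the event considered, once $l$ is large in
terms of $z$. Letting $l\to\infty$ shows that $\chi(z)\ne\chi(z+v)$ has
probability $O(K^2\theta)$. Since $\theta$ is arbitrary, this
probability is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Lemma~\ref{lem:susp}. Let $A\subset\cP$ be invariant under
$F^n$. By Lemma~\ref{lem:local}, both $A$ and $FA$ are unions of
components of $\cP$, up to null sets. From each well, a non-empty open
set of strokes ends in the same well. So $FA\supset A$, and $A$ is
$F$-invariant. From each well, a non-empty open set of strokes also
ends in each neighbouring well, as the proof of Lemma~\ref{lem:sing}
shows. So $A$ is null or has full measure.

Thus every power of $F$ is ergodic. Part (3) follows from
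Lemma~\ref{lem:exp} and Theorem~\ref{thm:KS}(c). A special flow with an
integrable roof over a non-trivial Bernoulli map is ergodic, and it has
positive entropy by Abramov's formula. Birkhoff's theorem gives
\eqref{eq:average}, which completes part (2).
\end{proof}

\section{Free Motion with Many Degrees of Freedom}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Put $x=-\ln|p|$ and $V(x)=\frac12e^{-2x}+nTx$. Collisions do not change
$x$. We have $\dot x=\xi$ and $|p|^2-nT=-V'(x)$. So $(x,\xi,\zeta)$
obeys \eqref{eq:main} for the single well $V$, and this system is
ergodic by Theorem~\ref{thm:main}. Since
$|p|^{n-1}e^{-|p|^2/2T}\,d|p|=e^{-V/T}\,|dx|$, the measure in
Theorem~\ref{thm:chain} is the product of its invariant measure and the
Liouville measure of the unit-speed flow.

Divide the vector field \eqref{eq:chain} by the positive integrable
function $|p|=e^{-x}$. This does not alter the invariant sets. The new
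flow is the direct product of the unit-speed flow and a time change of
the $(x,\xi,\zeta)$ flow. The first factor is weakly mixing. The second
is ergodic and has a finite invariant measure. So the product is
ergodic.
\end{proof}

\section{Conclusion}

One auxiliary variable is enough to make a one-degree-of-freedom system
sample its canonical distribution, deterministically and reversibly,
while keeping $\dot q=p$. This gives a rigorous solution to the problem
of \cite{HH1} for the potentials named there. It also shows that the
obstruction found in \cite{LLM1,Bu1} can be removed within the family
\eqref{eq:general}.

The construction has a price. The vector field is discontinuous, as
Sprott's is, and the friction is adapted to the potential. The
threshold $\mu_0$ comes partly from a compactness argument and has not
been computed. The proof does not decide whether the logistic
thermostat or the unsaturated signum thermostat is ergodic. It also
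leaves open whether the flow \eqref{eq:main} is mixing, and whether a
similar construction works for general smooth potentials in several
degrees of freedom.

\end{document}
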